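# Zero-Variance Energy Estimation in Path-Integral Monte Carlo Simulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kinetic, virial, centroid-virial and harmonically mapped energy estimators, and all their combinations, arise from linear displacements of the path. We prove that for anharmonic polynomial potentials this whole class has a positive variance floor in the continuum limit. We then construct a "guided" estimator from a trial density matrix. It is exactly unbiased, takes one pass along the sampled path, and has a variance controlled by the residual of the Bloch equation. Its continuum variance can be made arbitrarily small at any temperature, for single and double wells alike. For a crystal with $d$ degrees of freedom and small anharmonic coupling $g$, every linear estimator has a variance of order at least $dg^2$, whereas explicit guided estimators reach $dg^{2n+2-\delta}$ for any $n$ and any $\delta>0$.

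## 1 Introduction

Path-integral Monte Carlo (PIMC) simulations are one of the few routes to the thermodynamics of interacting quantum systems that involve no uncontrolled approximation. What limits them is noise. The mean of $N_m$ measurements of the energy has, for large $N_m$, the squared error

$$(\Delta\overline U)^2=2\tau_{\rm int}\,\sigma^2/N_m, \tag{1}$$

where $\sigma^2$ is the variance of the estimator and $\tau_{\rm int}$ its integrated autocorrelation time. Multigrid and staging updates can bring $\tau_{\rm int}$ close to unity [1], so further progress has to come from $\sigma^2$.

The variance of the "kinetic" estimator [2] grows with the number $L$ of time slices, while that of the "virial" estimator [3] stays finite. Janke and Sauer [1] showed that their optimal linear combination beats both, typically by about 10% in the error. Other variants measure the virial from one bead or from the centroid [4,5]. More recently, Moustafa and Schultz [6] improved considerably on the centroid virial by "harmonic mapping", which has zero variance for a harmonic oscillator. Kapil [7] obtained a mean-force estimator with the same property.

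That all variance can in principle be removed is the zero-variance principle of Assaraf and Caffarel [8]. For a path integral it requires solving a differential equation in the coordinates of all beads. Approximate solutions have been sought with low-order polynomials [9], neural networks [10], and auxiliary Langevin runs or trained flows [11]. To our knowledge, none of these comes with a variance bound that is uniform in the discretization.

As our main result we construct an unbiased estimator that needs only a trial function of two positions and a time, however large $L$ is, and we prove that it beats the optimal linear estimator by an arbitrarily large factor. The linear class includes the estimators of Refs. [1–6]. For weakly anharmonic crystals the construction is explicit, and the bound per particle does not depend on the system size.

Several ingredients are borrowed. For a harmonic trial function the estimator is a counterpart of the staging version of Ref. [6]. Variations of a path that depend only on its past go back to Bismut [12]. Approximate solutions of backward equations are known to reduce the variance when a diffusion is simulated directly [13], and controlled bridges have been used to sample thermal propagators [14]. Perturbative control variates appear in Ref. [15]. In contrast to Ref. [14], we neither change the sampling nor reweight.

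In Sec. 2 we derive the floor for linear estimators and introduce the guided estimator. Section 3 treats its variance and the effect of autocorrelations. Section 4 gives the results for three choices of trial function, and Sec. 5 our conclusions. The work is entirely analytical.

## 2 Energy estimators

We consider distinguishable particles with $\hat H=\hat p^2/2+V(\hat x)$, where $x\in\mathbb R^d$ is mass-scaled and $\hbar=1$. We call a function *tame* if it is smooth and it and all its derivatives are polynomially bounded. The potential is assumed tame, with

$$V=V_{\rm c}+V_{\rm b},\qquad \nabla^2V_{\rm c}\ge\lambda_0>0, \tag{2}$$

where both parts are tame and $V_{\rm b}$ is bounded together with its first two derivatives. Here $\nabla^2$ denotes the Hessian. Both potentials of Ref. [1], $0.5x^2+x^4$ and $-0.5x^2+0.04x^4$, are of this form.

With $\epsilon=\beta/L$ and $x_L=x_0$, paths have the weight $e^{-S}$, where

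$$S=\frac{dL}{2}\ln 2\pi\epsilon+\sum_{k=0}^{L-1}\Big[\frac{|x_{k+1}-x_k|^2}{2\epsilon}+\epsilon V(x_k)\Big].$$

The energy to be estimated is $U^{(L)}=\langle\partial_\beta S\rangle$.

Put $z=x_0$ and $r_k=x_k-z$. The weight is then that of a free Brownian bridge $r$, multiplied by $\exp(-\epsilon\sum V)$. By (2), the bridge average of the square of this factor decays like a Gaussian in $z$, uniformly in $L$. Hence moment estimates for the free bridge, with constants polynomial in $z$, carry over to $\langle\cdots\rangle$ by the Cauchy–Schwarz inequality. The same domination justifies the limits $L\to\infty$ below.

### 2.1 The "linear" estimators

For any tame displacement field $y_k(x_0,\dots,x_{L-1})$, define $U[y]$ by [6]

$$\beta U[y]=\beta\,\partial_\beta S+\sum_k\Big(y_k\cdot\frac{\partial S}{\partial x_k}-{\rm div}_{x_k}y_k\Big). \tag{3}$$

Integration by parts gives $\langle U[y]\rangle=U^{(L)}$.

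We call $U[y]$ *linear* if $y$ is an affine function of the path, with arbitrary coefficients that may depend on $L$, $\beta$ and $V$. The kinetic estimator has $y_k=0$, the virial estimator has $y_k=x_k/2$, and the combined estimator of Ref. [1] has $y_k=(1-\alpha)x_k/2$. The bead and centroid virials, all mappings of Ref. [6], and the first-order control variates of Ref. [9] are linear too, as is any combination of them. We write

$$\sigma^2_{\rm lin}=\liminf_{L\to\infty}\ \inf_{y\ \rm affine}{\rm Var}\,U[y].$$

### 2.2 Discussion of the linear estimators

*If $V$ is a polynomial of degree $p>2$, then $\sigma^2_{\rm lin}>0$ at every temperature.*

The reason is that a linear map cannot change a normalized cumulant of the path, whereas a change of temperature does. To make this precise, let $\hat x_l=L^{-1}\sum_kx_ke^{-2\pi ilk/L}$. Fix an integer $N\ge1$, put $N'=(p-1)N$, and take $L>2N'$. Define

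$$\Gamma_l=\langle\hat x_l\hat x_l^\dagger\rangle,\qquad \Theta=\big\langle\hat x_N^{\otimes(p-1)}\otimes\hat x_{-N'}\big\rangle,\qquad I=\Big|\big((\Gamma_N^{-1/2})^{\otimes(p-1)}\otimes\Gamma_{-N'}^{-1/2}\big)\Theta\Big|,$$

with the Euclidean norm. The number $I$ is invariant under invertible linear transformations of $\hat x_N$ and of $\hat x_{-N'}$.

Suppose $I\neq0$. Let $F$ be the linear combination of the monomials in $\Gamma_N$, $\Gamma_{-N'}$ and $\Theta$ whose coefficients are the corresponding partial derivatives of $I$. With these coefficients frozen, $\delta I=\delta\langle F\rangle$ for any first-order change of the path distribution. Equation (3) gives

$${\rm Cov}(\beta U[y],F)=-\beta\,\partial_\beta I+\Big\langle\sum_ky_k\cdot\frac{\partial F}{\partial x_k}\Big\rangle .$$

The last term is the rate at which $I$ changes when the paths are moved along $y$. Both $F$ and the weight are invariant under cyclic shifts of the beads, so we may replace $y$ by its average over these shifts. If $y$ is affine, this average multiplies each nonzero mode by a matrix, which leaves $I$ unchanged. The last term therefore vanishes, and we obtain a bound of Cramér–Rao type,

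$${\rm Var}\,U[y]\ \ge\ \frac{(\partial_\beta I)^2}{{\rm Var}\,F}\qquad\text{for all affine }y. \tag{4}$$

The numerator and denominator have finite limits as $L\to\infty$. It remains to find $N$ for which $I$ and $\partial_\beta I$ do not vanish in this limit.

Write $\hat x_l=\sqrt\beta\,\zeta_l/(2\pi|l|)$. Under the free measure the $\zeta_l=\bar\zeta_{-l}$ are standard complex Gaussians, and $I$ may be computed from their moments. Gaussian integration by parts turns the $p$ factors in $\Theta$ into derivatives of $\exp(-\beta\int_0^1V\,ds)$, where $s$ is the imaginary time in units of $\beta$. Thus

$$N^p\big\langle\zeta_N^{\otimes(p-1)}\otimes\zeta_{-N'}\big\rangle=\frac{\beta^{p/2}}{(2\pi)^p(p-1)}\sum_{\rm partitions}\Big\langle\bigotimes_{{\rm blocks}\ b}\Big(-\beta\int_0^1\nabla^{|b|}V\,e^{-2\pi il_bs}\,ds\Big)\Big\rangle,$$

where $l_b$ is the total frequency of the block $b$.

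For every proper block, $l_b$ is a nonzero multiple of $N$. By the Riemann–Lebesgue lemma and dominated convergence, only the one-block partition survives as $N\to\infty$. This remains true after differentiating in $\beta$, which leaves the oscillating factors in place. The same integration by parts gives $\langle\zeta_l\zeta_l^\dagger\rangle=1+O(l^{-2})$, with a $\beta$-derivative of order $l^{-2}$. Since $\nabla^pV$ is a nonzero constant,

$$N^pI\longrightarrow\frac{\beta^{1+p/2}\,|\nabla^pV|}{(2\pi)^p(p-1)},$$

and the $\beta$-derivatives converge as well. Any sufficiently large fixed $N$ thus makes (4) positive.

### 2.3 The "guided" estimator

To get below this floor we need a nonlinear field. We build it from an approximation to $\langle z+r|e^{-t\hat H}|z\rangle$,

$$\rho_{\rm T}=(2\pi t)^{-d/2}\exp\big[-|r|^2/2t-u(t,r,z)\big],$$

and a vector field $h(z)$, which moves the first bead and may be zero. The pair $(u,h)$ is *admissible* if $h$ and $w=u/t$ are tame for $0\le t\le\beta$, and $\nabla^2u\ge-K$ for some $K\ge0$. From now on $\nabla$ acts on $r$, and $\nabla_z$ is taken at fixed $r$.

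Introduce the operators

$$\mathcal B=-\partial_t-\frac rt\cdot\nabla+\tfrac12{\rm tr}\,\nabla^2,\qquad \Lambda=t\partial_t+\tfrac12r\cdot\nabla+h\cdot\nabla_z .$$

The quality of the trial function is measured by the residual of the Bloch equation,

$$R=\rho_{\rm T}^{-1}(\partial_t+\hat H)\rho_{\rm T}=V(z+r)+\mathcal Bu-\tfrac12|\nabla u|^2. \tag{5}$$

For an auxiliary vector $a\in\mathbb R^d$, let

$$\psi(t,r,a)=(\Lambda+1)w-a\cdot\nabla u,\qquad f=\nabla\psi .$$

Put $t_k=\beta-k\epsilon$, and let a subscript $k$ denote evaluation at $(t_k,r_k,a_k)$. Along a sampled path we solve

$$a_0=0,\qquad a_{k+1}=a_k+\tfrac\epsilon2(f_k+f_{k+1}), \tag{6}$$

which is linear in $a_{k+1}$ and solvable when $\epsilon K\le1/2$. We then set

$$v_k=t_ka_k,\qquad y_k=h(z)+\tfrac12r_k-v_k. \tag{7}$$

In the continuum, this $y$ is the response of a trajectory of $dr=\nabla\ln\rho_{\rm T}\,d\tau+dB$ to a change of $\ln\beta$ at fixed rescaled noise. No such trajectory has to be generated.

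The guided estimator is $U_{\rm g}=U[y]$. To write it out, we use the staging variables $\xi_k=r_{k+1}-(t_{k+1}/t_k)r_k$. Since $r_0=r_L=0$, summation by parts gives

$$\sum_k(v_{k+1}-v_k)\cdot(r_{k+1}-r_k)=\sum_kt_k\,\xi_k\cdot(a_{k+1}-a_k).$$

The divergence follows by differentiating a single step of (6), because $a_{k-1}$ does not depend on $x_k$. The result is

$$\begin{aligned}\beta U_{\rm g}={}&\frac d2-{\rm div}\,h+\epsilon\sum_{k=0}^{L-1}\big[V(x_k)+y_k\cdot\nabla V(x_k)\big]-\sum_{k=0}^{L-1}t_k\,\xi_k\cdot\frac{a_{k+1}-a_k}{\epsilon}\\&+\frac\epsilon2\sum_{k=1}^{L-1}t_k\,{\rm tr}\Big[\big(1+\tfrac\epsilon2\nabla^2u_k\big)^{-1}\nabla^2\psi_k\Big].\end{aligned} \tag{8}$$

By (3), $\langle U_{\rm g}\rangle=U^{(L)}$ *exactly, however poor the trial function is.* The cost is linear in $L$. For $u=h=0$ we recover the bead virial estimator.

If the trace is too expensive, (6) may be replaced by $a_{k+1}=a_k+\epsilon f(t_k,r_k,a_{k+1})$. Then $v_k$ does not depend on $x_k$, and the last sum in (8) is absent. This version is also exactly unbiased. Apart from ${\rm div}\,h$, it avoids the Jacobian trace identified in Ref. [11] as the bottleneck of nonlinear control variates.

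### 2.4 Discussion of the guided estimator

The usefulness of (8) rests on the fact that the potential enters it essentially only through the residual:

$$\beta U_{\rm g}=A(z)+\epsilon\sum_{k=0}^{L-1}\big[(\Lambda+1)R-v\cdot\nabla R\big]_k+O(1/L), \tag{9}$$

where

$$A(z)=\tfrac d2-{\rm div}\,h+(\Lambda u)(\beta,0,z).$$

Here and in the derivation, $O(\cdot)$ bounds every $L^m$ norm with $m<\infty$, at fixed $V$, $\beta$, $u$ and $h$.

We start with the algebra. Under the scaling generated by $\Lambda$, the operator $\mathcal B$ has degree $-1$ and $\nabla$ has degree $-1/2$. Hence

$$(\Lambda+1)\mathcal B=\mathcal B\Lambda,\qquad(\Lambda+1)(\nabla F\cdot\nabla F')=\nabla\Lambda F\cdot\nabla F'+\nabla F\cdot\nabla\Lambda F'. \tag{10}$$

Applying $\Lambda+1$ and $\nabla$ to (5), we find

$$(\Lambda+1)(R-V)=\mathcal B\Lambda u-\nabla u\cdot\nabla\Lambda u,\qquad \nabla(R-V)=\mathcal B\nabla u-\frac{\nabla u}{t}-\nabla^2u\,\nabla u. \tag{11}$$

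Let $\Psi=t\psi=\Lambda u-ta\cdot\nabla u$ and $v=ta$. Then

$$\mathcal B\Psi=\mathcal B\Lambda u-v\cdot(\mathcal B\nabla u-\nabla u/t),\qquad f\cdot\nabla_a\Psi=-\nabla u\cdot(\nabla\Lambda u-\nabla^2u\,v).$$

Adding these and using (11) gives

$$(\mathcal B+f\cdot\nabla_a)\Psi=(\Lambda+1-v\cdot\nabla)(R-V). \tag{12}$$

Next, the recursion is stable. Each step of (6) multiplies $(1+\frac\epsilon2\nabla^2u_k)a_k$ by $(1-\frac\epsilon2\nabla^2u_k)(1+\frac\epsilon2\nabla^2u_k)^{-1}$ and adds a source term. This matrix has norm at most $e^{2\epsilon K}$, so

$$\max_k|a_k|\le2\beta e^{2\beta K}\max_k|\nabla(\Lambda+1)w|_k. \tag{13}$$

The right side has all moments bounded uniformly in $L$.

Under the free bridge, $\xi_k$ is a centered Gaussian of covariance $\epsilon t_{k+1}/t_k$, independent of $r_0,\dots,r_k$. Moreover $r_{k+1}-r_k=\xi_k-\epsilon r_k/t_k$, with $r_k/t_k=O(t_k^{-1/2})$. Taylor expansion about step $k$ gives

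$$\Psi_{k+1}-\Psi_k\simeq\nabla\Psi_k\cdot\xi_k+\tfrac12\xi_k\cdot\nabla^2\Psi_k\,\xi_k+\epsilon\Big[\Big(-\partial_t-\frac rt\cdot\nabla+f\cdot\nabla_a\Big)\Psi\Big]_k,$$

$$t_k\,\xi_k\cdot\tfrac12(f_k+f_{k+1})\simeq\nabla\Psi_k\cdot\xi_k+\tfrac12\xi_k\cdot\nabla^2\Psi_k\,\xi_k .$$

The sign $\simeq$ omits terms of two kinds.

- Terms $O(\epsilon^{3/2})$ that are linear or cubic in $\xi_k$, with coefficients depending only on $z,r_0,\dots,r_k$. The cross term of $\xi_k$ with $\epsilon r_k/t_k$ is one of these, because $\nabla^2\Psi$ carries a factor $t$. They are martingale differences, and by Burkholder's inequality they sum to $O(\sqrt L\,\epsilon^{3/2})=O(\epsilon)$.
- Terms $O(\epsilon^2t_k^{-1/2})$, which sum to $O(\epsilon)$ by the triangle inequality.

When the two expansions are subtracted, the displayed terms in $\xi_k$ cancel. The $k$th trace term in (8) equals $\frac\epsilon2{\rm tr}\,\nabla^2\Psi_k+O(\epsilon^2)$, which completes the operator $\mathcal B$. The last two sums of (8), with their signs, therefore add up to

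$$\Psi_0-\Psi_L+\epsilon\sum_k\big[(\mathcal B+f\cdot\nabla_a)\Psi\big]_k+O(\epsilon).$$

Now $\Psi_L=0$, $\Psi_0=(\Lambda u)(\beta,0,z)$, and $V+y\cdot\nabla V=(\Lambda+1-v\cdot\nabla)V$. With (12) this proves (9).

In the trace-free version the quadratic term in $\xi_k$ does not cancel. Its conditional mean supplies $\frac\epsilon2{\rm tr}\,\nabla^2\Psi_k+O(\epsilon^2)$, and its fluctuations are martingale differences of size $O(\epsilon)$. Thus (9) holds with remainder $O(L^{-1/2})$.

## 3 Errors in the Monte Carlo process

### 3.1 Variance in the continuum limit

For a continuous path, either recursion converges to the solution of

$$\dot v=-Mv+\nabla\Lambda u,\qquad v(0)=0,\qquad M=1/t+\nabla^2u, \tag{14}$$

where $t=\beta-\tau$. From (9) and (13) we obtain

$$\sigma_{\rm g}^2\equiv\lim_{L\to\infty}{\rm Var}\,U_{\rm g}=\frac{{\rm Var}(A+G)}{\beta^2},\qquad G=\int_0^\beta\big[(\Lambda+1)R-v\cdot\nabla R\big]d\tau. \tag{15}$$

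To see how this depends on size and temperature we use norms per degree of freedom. For a vector or tensor $F$, let $|F|_i$ be the sum of the moduli of all entries that carry the index $i$. At time $\tau$ put

$$\|F\|=\Big(d^{-1}\sum_i\langle|F|_i^6\rangle\Big)^{1/6},$$

and let $\|F\|_{\max}$ and $\|F\|_{\rm rms}$ be the maximum and the root mean square of this over $\tau$.

Let $J(\tau,\tau')$ be the propagator of $\dot v=-Mv$. Suppose its absolute row and column sums are at most $j(\tau-\tau')$ for all paths, and define the memory time $T=\int_0^\beta j\,d\tau$. One may always take $j=\sqrt d\,e^{K\tau}$. Much better choices appear in Sec. 4. The size of the residual is then expressed by

$$\begin{aligned}\eta={}&\|\nabla(\Lambda+1)R\|_{\rm rms}+T\|\nabla\Lambda u\|_{\max}\|\nabla^2R\|_{\rm rms}\\&+T\big(\|\nabla^2\Lambda u\|_{\max}+T\|\nabla^3u\|_{\max}\|\nabla\Lambda u\|_{\max}\big)\|\nabla R\|_{\rm rms}.\end{aligned}$$

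Finally, let $\rho(z)=\langle z|e^{-\beta\hat H}|z\rangle$, $E(z)=-\partial_\beta\ln\rho(z)$, and $\lambda=\lambda_0e^{-\beta(\sup V_{\rm b}-\inf V_{\rm b})}$.

*Every admissible pair satisfies*

$$\sigma_{\rm g}^2\le\sigma_0^2+\frac{d\,\eta^2}{\lambda\beta},\qquad\sigma_0^2={\rm Var}\Big[E-\frac{{\rm div}(\rho h)}{\beta\rho}\Big]. \tag{16}$$

*For $h=0$ one has $\sigma_0^2\le C/\beta^2$, where $C$ is the specific heat. The infimum of $\sigma_0^2$ over $h$ is zero.*

To show this, we split the variance by conditioning on $z$. Since $v_0=0$, the contribution of $v$ to (3) has zero mean at fixed $z$. By Brownian scaling in the Feynman–Kac formula, the conditional mean of the rest tends to $E-{\rm div}(\rho h)/\beta\rho$. This accounts for $\sigma_0^2$.

The function $E(z)$ is the conditional mean of the eigenvalue $E_m$ under the joint distribution proportional to $e^{-\beta E_m}|\langle z|m\rangle|^2$. Its variance is thus at most ${\rm Var}\,\hat H=C/\beta^2$. Furthermore, a function in $L^2(\rho)$ that is orthogonal to ${\rm div}(\rho h)/\rho$ for all smooth compactly supported $h$ has zero distributional gradient, and so is constant. Hence $\inf_h\sigma_0^2=0$.

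For the conditional variance we use the Brascamp–Lieb inequality [16]. It states that ${\rm Var}\,F\le\langle\partial F\cdot(S'')^{-1}\partial F\rangle$ for a strictly convex action $S$. Adding a bounded term to the action costs at most the exponential of its oscillation [17]. In the continuum limit this gives

$${\rm Var}(G\,|\,z)\le\lambda^{-1}\Big\langle\int_0^\beta|\delta G/\delta r(\tau)|^2d\tau\,\Big|\,z\Big\rangle. \tag{17}$$

Varying (14) and introducing $q(\tau)=\int_\tau^\beta J(\tau',\tau)^{\mathsf T}\nabla R\,d\tau'$, we find

$$\frac{\delta G}{\delta r(\tau)}=\nabla(\Lambda+1)R-\nabla^2R\,v-\nabla^2\Lambda u\,q+\nabla^3u[v,q]. \tag{18}$$

Row and column sums bound the $\ell^6$ operator norm of $J$. Minkowski's and Young's inequalities therefore give $\|v\|_{\max}\le T\|\nabla\Lambda u\|_{\max}$ and $\|q\|_{\rm rms}\le T\|\nabla R\|_{\rm rms}$.

For a tensor $F$ and any vector $e$, two applications of Hölder's inequality yield

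$$\begin{aligned}\sum_{ijk}|F_{ijk}e_iv_jq_k|&\le\Big(\sum_i|F|_i|e_i|^{5/3}\Big)^{3/5}\Big(\sum_j|F|_j|v_j|^5\Big)^{1/5}\Big(\sum_k|F|_k|q_k|^5\Big)^{1/5}\\&\le\Big(\sum_i|F|_i^6\Big)^{1/6}|e|_{\ell^2}|v|_{\ell^6}|q|_{\ell^6}.\end{aligned}$$

Thus $\langle|F[v,q]|^2\rangle\le d\,\|F\|^2\|v\|^2\|q\|^2$. Matrices are covered by taking $F_{ijk}=F_{ij}\delta_{jk}$ and $q_k=1$. The average of the right side of (17) is therefore at most $\beta d\eta^2/\lambda$, which proves (16).

### 3.2 Autocorrelation times

As stressed in Ref. [1], a smaller variance need not mean a smaller error. Suppose, however, that the transition operator $\mathcal P$ of the update has norm at most $1-\kappa$ on square-integrable functions of zero mean. Write a centered observable as $(1-\mathcal P)\phi$. In the $L^2$ norm,

$$2\tau_{\rm int}\sigma^2=|\phi|^2-|\mathcal P\phi|^2,\qquad|\phi|-|\mathcal P\phi|\le\sigma\le|\phi|+|\mathcal P\phi|.$$

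Hence $\kappa/2\le2\tau_{\rm int}\le2/\kappa$ for every observable, and by (1)

$$\frac{(\Delta\overline U_{\rm g})^2}{(\Delta\overline{U[y]})^2}\le\frac4{\kappa^2}\,\frac{{\rm Var}\,U_{\rm g}}{{\rm Var}\,U[y]}. \tag{19}$$

An unbounded gain in variance is thus an unbounded gain in error whenever $\kappa$ is independent of $L$.

Such updates exist for every potential (2). One example is the Metropolis algorithm with independent proposals drawn for the potential $\lambda_0|x|^2/4$. The ratio of target to proposal density is bounded uniformly in $L$, so the transition kernel dominates a fixed multiple $\kappa$ of the target. For the W-cycle and for staging, the absence of slowing down is a numerical finding [1].

## 4 Results

### 4.1 General potentials

Let $\chi$ be a smooth cutoff, equal to 1 on the unit ball and 0 outside radius 2. Let $\varphi$ be smooth and convex, zero for $|X|\le1/2$, and equal to $|X|^2$ plus a constant for $|X|\ge1$. With $X=(r,z)$, consider the admissible pairs

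$$w=\chi(X/N)\,\Pi(t,X)+b\,\varphi(X/N),\qquad h=\chi(z/N_1)\,\Pi_1(z), \tag{20}$$

where $\Pi$ and $\Pi_1$ are polynomials and $b\ge0$. This family does not depend on $V$ or $L$, and each member has finitely many parameters.

*For every potential (2) and every $\beta$, the infimum of $\sigma_{\rm g}^2$ over the family (20) is zero.*

The main step is to show that the exact action $u^*=tw^*$, for which $R=0$, is admissible. By the Feynman–Kac formula,

$$e^{-u^*}=\mathbb E\,e^{-\theta^2\Phi},\qquad\Phi=\int_0^1V(z+sr+\theta B^\circ_s)\,ds,$$

where $\theta=\sqrt t$ and $B^\circ$ is a standard Brownian bridge. Hence $w^*=\int_0^1\mathbb E_\alpha\Phi\,d\alpha$, where $\mathbb E_\alpha$ is tilted by $e^{-\alpha\theta^2\Phi}$. The derivatives of $w^*$ in $(\theta,r,z)$ are integrals of tilted cumulants of polynomially bounded functionals.

By Jensen's inequality, the tilted density is at most $\exp[\beta(\mathbb E\Phi-\inf V)]$, whose exponent is polynomially bounded in $(r,z)$. Since $\sup|B^\circ|$ has Gaussian tails, all its tilted moments are then polynomially bounded. So $w^*$ is tame in $(\theta,r,z)$. It is even in $\theta$, and hence also tame in $(t,r,z)$.

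It remains to bound the Hessian from below. Let $u_{\rm c}$ be the exact action for $V_{\rm c}$. It is convex in $r$, because marginals of log-concave functions are log-concave [16]. Consider the free bridge $dr=-r\,ds/(t-s)+dB$ on $0\le s\le t$, started at $r$. For a unit vector $e_0$, solve

$$\dot e=-\Big(\frac1{t-s}+\nabla^2u_{\rm c}\Big)e,\qquad e(0)=e_0,$$

and put $\ell=\nabla^2u_{\rm c}\,e$. Convexity gives $|e|\le1$. Itô's formula and the second identity in (11) give $d(e\cdot\nabla u_{\rm c})=\ell\cdot dB-e\cdot\nabla V_{\rm c}\,ds$. Therefore

$$\int_0^te\cdot\nabla V_{\rm c}\,ds-\int_0^t\ell\cdot dB=e_0\cdot\nabla u_{\rm c}(t,r,z), \tag{21}$$

and the right side is not random.

By Girsanov's theorem, the shifted path $r(s)+\alpha e(s)$ is a free bridge from $r+\alpha e_0$ under the density $\exp(\alpha\int\ell\cdot dB-\frac{\alpha^2}2\int|\ell|^2ds)$. This density has mean one: under the new measure $r(s)$ stays within $|\alpha|$ of a free bridge, so $\int|\ell|^2ds$ cannot blow up. With $K_{\rm b}=\sup|\nabla^2V_{\rm b}|$ we have $V(x+\alpha e)\ge V+\alpha e\cdot\nabla V-\alpha^2K_{\rm b}/2$. Together with (21), this gives

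$$e^{-u^*(t,r+\alpha e_0,z)}\le e^{-\alpha e_0\cdot\nabla u_{\rm c}+\alpha^2tK_{\rm b}/2}\ \mathbb E\exp\Big[-\int_0^t(V+\alpha\,e\cdot\nabla V_{\rm b})\,ds\Big].$$

Equality holds at $\alpha=0$. Comparing the second derivatives of the logarithms there, we obtain

$$\nabla^2u^*\ge-tK_{\rm b}-t^2\sup|\nabla V_{\rm b}|^2 .$$

Thus $u^*$ is admissible.

Now choose $h$ of the form (20) so that $\sigma_0^2$ is as small as desired. This is possible because such fields approximate any compactly supported field in $C^1$. Choose $\Pi$ within $1/N$ of $w^*$ in $C^3$ on $[0,\beta]\times\{|X|\le2N\}$, and put $b=N^m$.

For a large fixed $m$, the term $b\varphi$ dominates the Hessian in the shell $N\le|X|\le2N$. The constant $K$ can therefore be chosen independent of $N$. The polynomial bounds on three derivatives of $w$ are also uniform, since $b\varphi$ vanishes for $|X|\le N/2$. By (13) and dominated convergence, $G\to0$ and $A$ tends to its exact value in mean square as $N\to\infty$. By (15) and (16), $\sigma_{\rm g}^2\to\sigma_0^2$, which proves the claim.

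The exact density matrix serves only in this proof. In a simulation the parameters can be chosen by minimizing the measured variance on an independent pilot run, which introduces no bias.

### 4.2 Anharmonic crystals

For weak anharmonicity no fitting is needed. Let

$$V=\tfrac12x\cdot\Omega^2x+g\sum_{i=1}^dP(x_i), \tag{22}$$

where $P$ is an even polynomial of degree $p\ge4$ with positive leading coefficient. We assume that the symmetric matrix $\Omega^2$ obeys

$$(\Omega^2)_{ii}-\sum_{j\ne i}|(\Omega^2)_{ij}|\ge\omega^2>0,\qquad\sum_j|(\Omega^2)_{ij}|\le\omega_1^2 .$$

This covers pinned chains and lattices in any spatial dimension. All constants below are independent of $d$ and $g$.

*The best linear estimator satisfies*

$$\liminf_{g\downarrow0}\ \sigma^2_{\rm lin}/g^2\ \ge\ c(\beta)\,d,\qquad c(\beta)>0. \tag{23}$$

*For every $n\ge1$ and $\delta>0$ there is an explicit admissible pair such that, for small $g>0$,*

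$$\sigma_{\rm g}^2\le c_{n,\delta}(\beta)\,d\,g^{2n+2-\delta}. \tag{24}$$

*The same $u$ with $h=0$ gives, uniformly in $\beta\ge\beta_0>0$,*

$$\sigma_{\rm g}^2\le C/\beta^2+c_{n,\delta}\,d\,g^{2n+2-\delta}/\beta. \tag{25}$$

**The linear estimators.** At $g=0$ we have $\Theta=0$ and $\Gamma_l=\beta[(2\pi l)^2+\beta^2\Omega^2]^{-1}$. Expanding $\Theta$ to first order with Wick's theorem gives

$$\frac Ig\longrightarrow I_1=\beta\,\Big|\big((\Gamma_N^{1/2})^{\otimes(p-1)}\otimes\Gamma_{-N'}^{1/2}\big)\nabla^p\sum_iP(x_i)\Big|\ \ge\ c\sqrt d,$$

and the $\beta$-derivative converges as well. Choose $N$ with $(2\pi N)^2\ge2\beta^2\omega_1^2$. Then each $\Gamma_l$ above increases with $\beta$, so $\partial_\beta I_1\ge I_1/\beta$.

As $g\downarrow0$, the function $F$ tends to the real part of a unit tensor contracted with $p$ normalized Gaussian modes. Its limiting variance is at most $(p-1)!$. Equation (4) now gives (23).

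**The trial function.** Let $u_0$ be the exact action for $V_0=\frac12x\cdot\Omega^2x$, and put $Q(t,t')=\sinh\Omega t'/\sinh\Omega t$. The harmonic bridge from $x=z+r$ to $z$ is

$$x(s)=Q(t,t-s)\,x+Q(t,s)\,z+Y(s),$$

where $Y(s)$ is a centered Gaussian with covariance at most $1/2\omega$. Define

$$(\mathcal GF)(t,r,z)=\int_0^t\mathbb E\,F(t-s,\,x(s)-z,\,z)\,ds .$$

This is the unique tame solution of $(\mathcal B-\nabla u_0\cdot\nabla)\mathcal GF=-F$ that vanishes at $t=0$.

For a small $\mu>0$, put $\tilde P(x)=\chi(g^\mu x)P(x)$. Every derivative of $g\tilde P$ is bounded by a multiple of $\gamma=g^{1-\mu p}$. We take $u=u_0+\dots+u_n$, where the subscripts now count orders and

$$u_1=\mathcal G\sum_ig\tilde P(x_i),\qquad u_k=-\tfrac12\,\mathcal G\sum_{j=1}^{k-1}\nabla u_j\cdot\nabla u_{k-j}. \tag{26}$$

These are Gaussian integrals that do not involve $L$. By (5),

$$R=g\sum_i(P-\tilde P)(x_i)-\frac12\sum_{\substack{1\le j,k\le n\\ j+k>n}}\nabla u_j\cdot\nabla u_k. \tag{27}$$

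**Estimates uniform in the size.** Diagonal dominance implies that $e^{-s\Omega^2}$ has absolute row sums at most $e^{-s\omega^2}$. The function $Q(t,t')$ is completely monotone in $\Omega^2$, being the Laplace transform of a Brownian exit time. Its absolute row and column sums are therefore at most $\sinh\omega t'/\sinh\omega t\le e^{-\omega(t-t')}$.

At fixed $t$, let $[F]_0=\sup|F|$. Let $[F]_1$ be the least constant such that $\|F(t,r,z)\|_{L^{12}}\le[F]_1(1+b)$ whenever the components of $r$ and $z$ are random variables of $L^{12}$ norm at most $b$. For $\nu=0,1$ and $t\le\beta$, we write $F\in\mathcal F_\nu(\gamma^k)$ if

$$\sup_t\ \max_{i_1}\sum_{i_2,\dots,i_m}[\partial_{i_1}\cdots\partial_{i_m}F]_\nu\le c_m\gamma^k\qquad\text{for every }m\ge1 .$$

For the moment only derivatives in $r$ are counted. Two rules hold.

(a) $\mathcal G$ maps $\mathcal F_\nu(\gamma^k)$ into itself, with constants independent of $\beta$. Indeed, each derivative brings a factor $Q(t,t-s)$, so the time integral is bounded by $1/m\omega$. The substitution of $x(s)$ changes $1+b$ by at most a fixed factor.

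(b) If $F\in\mathcal F_\nu(\gamma^j)$ and $F'\in\mathcal F_0(\gamma^k)$, then $\nabla F\cdot\nabla F'\in\mathcal F_\nu(\gamma^{j+k})$. This follows from Leibniz's rule, summing first over the free indices of the factor that does not carry $i_1$. A constant matrix with bounded row and column sums may be inserted in the product.

By induction, $u_k\in\mathcal F_0(\gamma^k)$ for $k\ge1$. In particular $u$ is admissible.

Let $\Lambda_0$ denote $\Lambda$ with $h=0$. Applying (10) to the equations for $u_0$ and $\mathcal GF$ gives

$$\Lambda_0u_0=\mathcal G(\Lambda_0+1)V_0,\qquad\Lambda_0\mathcal GF=\mathcal G\big[(\Lambda_0+1)F-\nabla\Lambda_0u_0\cdot\nabla\mathcal GF\big].$$

We have $(\Lambda_0+1)V_0\in\mathcal F_1(1)$ and $(\Lambda_0+1)\sum_ig\tilde P(x_i)\in\mathcal F_1(\gamma)$. A second induction, again using (10), yields $\Lambda_0u_k\in\mathcal F_1(\gamma^k)$ for $k\ge0$. The double sum in (27) therefore lies in $\mathcal F_0(\gamma^{n+1})$, and its image under $\Lambda_0+1$ lies in $\mathcal F_1(\gamma^{n+1})$.

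For small $g$ the potential is even and $\nabla^2V\ge\lambda=\omega^2/2$. Multiplying a Gaussian measure by a log-concave function does not increase the centered absolute moments of linear functions [16]. Hence all moments of $x_i(\tau)$ are bounded uniformly in $d$ and $\beta\ge\beta_0$.

This has two consequences. The brackets $[\,\cdot\,]_\nu$ control the norms of Sec. 3.1. Also, the terms of the first sum in (27) vanish for $|x_i|\le g^{-\mu}$, so they contribute less than any power of $g$.

Finally, the propagator $J$ equals $Q$ when $u=u_0$, and $\nabla^2(u-u_0)$ has row sums at most $c\gamma$. Gronwall's inequality allows $j(\tau)=e^{-(\omega-c\gamma)\tau}$, so $T\le2/\omega$ for small $g$. Thus $\eta\le c\gamma^{n+1}$. With $\mu=\delta/[(2n+2)p]$, where we may assume $\delta<1$, Eq. (16) gives (25).

**Moving the first bead.** To remove the term $C/\beta^2$ we fix $\beta$ and count derivatives in $z$ as well. Rules (a) and (b) and both inductions remain valid, now with $\beta$-dependent constants.

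Up to a constant, $u_0(\beta,0,z)=\frac12z\cdot D^{-1}z$, where

$$D=\frac{\coth(\beta\Omega/2)}{2\Omega}=\frac1\beta\sum_l\big[(2\pi l/\beta)^2+\Omega^2\big]^{-1}.$$

This matrix has bounded row sums, again by complete monotonicity. Let $Y$ be a centered Gaussian of covariance $D$. We define $h=h_0+\dots+h_n$ recursively by

$$\phi_k(z)=\Big(\Lambda_0u_k+\sum_{j<k}h_j\cdot\nabla_zu_{k-j}\Big)(\beta,0,z),\qquad h_k=-D\int_0^1\mathbb E\,(\nabla_z\phi_k)\big(sz+\sqrt{1-s^2}\,Y\big)\,ds .$$

This is the Ornstein–Uhlenbeck solution of ${\rm div}\,h_k-h_k\cdot D^{-1}z=\phi_k-\mathbb E\phi_k(Y)$. By induction, $\phi_k\in\mathcal F_1(\gamma^k)$, and $h_k$ is $D$ times the gradient of a function in the same class. All orders up to $n$ now cancel in $A$, leaving

$$A={\rm const}+\sum_{\substack{j,k\le n\\ j+k>n}}h_j\cdot\nabla_zu_k(\beta,0,z)\ \in\ \mathcal F_1(\gamma^{n+1}).$$

The new terms $h\cdot\nabla_z$ in $\Lambda u$ and $\Lambda R$ are covered by rule (b) and the tail estimate, except for $h\cdot\nabla_zu_0$. Only its $r$-gradient $\Omega\tanh(\Omega t/2)\,h$ enters $G$, and $\Omega\tanh(\Omega t/2)=\Omega^2\int_0^tQ(t,s)\,ds$ has bounded row sums. So $\eta\le c\gamma^{n+1}$ still holds.

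The gradient $\nabla_zG$ is the time integral of (18) with the uncontracted $\nabla$ replaced by $\nabla_z$, and it obeys the same estimate. We now apply the Brascamp–Lieb inequality to the whole path. The periodic Green function of $-\partial_\tau^2+\lambda$ is bounded, and $r=x-z$, so

$${\rm Var}(A+G)\le c(\beta)\Big\langle|\nabla_z(A+G)|^2+\int_0^\beta|\delta G/\delta r|^2d\tau\Big\rangle\le c'(\beta)\,d\,\gamma^{2n+2}.$$

This proves (24).

### 4.3 Low temperatures

Often only an approximate ground state $e^{-W}$ is available. Suppose that $V$ and $W$ are tame and uniformly convex. Let $\vartheta(t)$ rise smoothly from 0 for $t\le t_*/2$ to 1 for $t\ge t_*$, and take

$$u=\vartheta(t)\big[W(z+r)-|r|^2/2t\big],\qquad h=0 .$$

Then $M=(1-\vartheta)/t+\vartheta\,\nabla^2W$ is bounded below by a positive constant, so $T$ is bounded in $\beta$. The moments of $x(\tau)$ are bounded for $\beta\ge\beta_0$, by the moment inequality used above and because $\langle V\rangle\le U(\beta_0)$.

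For $t\ge t_*$, Eq. (5) gives $R=E_W-d/2t$, where $E_W=e^W\hat He^{-W}$ is the local energy. The remaining interval is a fraction at most $t_*/\beta$ of the path. Let $\eta_W$ be the sum of the thermal $L^{12}$ norms of $\nabla E_W$ and $\nabla^2E_W$. Equation (16) becomes

$$\sigma_{\rm g}^2\le C/\beta^2+c\,\big(\eta_W^2/\beta+1/\beta^2\big), \tag{28}$$

where $c$ depends on $V$, $W$ and $d$ but not on $\beta\ge\beta_0$.

The variance of the virial estimator decays like $1/\beta$ [1]. In (28) the coefficient of $1/\beta$ vanishes when the local energy is constant, as in ground-state Monte Carlo methods. The quantity being estimated is nevertheless the exact thermal energy $U^{(L)}$.

## 5 Conclusions

We have asked how far the error of the energy can be reduced without changing the sampling. The findings are as follows.

(i) For anharmonic polynomial potentials, no combination of the kinetic, virial, centroid-virial and harmonically mapped estimators, nor any other linear estimator, can go below the positive floor (4).

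(ii) The guided estimator (8) is exactly unbiased for every admissible trial function and has a cost linear in $L$. In the continuum limit its fluctuations are determined by the first bead and by the residual of the Bloch equation.

(iii) Its continuum variance can be made arbitrarily small for every potential (2), at any coupling and temperature. This includes both examples of Ref. [1]. By (19), the gain carries over to the statistical error for every update with an $L$-independent gap.

(iv) For weakly anharmonic crystals, explicit trial functions lower the variance per particle from order $g^2$, which no linear estimator can improve on, to any prescribed power of $g$. The bound is uniform in the system size.

(v) These bounds concern the error per measurement, with $L\to\infty$ taken first. Better trial functions cost more to evaluate, and the best compromise in computer time has to be found by simulation. The floor in (i) does not cover the nonlinear control variates of Refs. [9–11]. Since $U_{\rm g}$ is unbiased, it can be combined with them, or with any other estimator, by the prescription of Janke and Sauer, and the optimal combination is never worse than its best member.
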